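\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{problem}{Problem}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ba}{\mathbf{a}}

\title{Paths minimize the positive $p$-energy of connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ and $p>0$, let $\E_p^+(G)$ be the sum of the $p$-th powers of the positive eigenvalues of $G$. Tang, Liu and Wang conjectured that
\[\E_p^+(G)\ge \E_p^+(P_n)\]
for every connected graph $G$ of order $n$ and every real $p\ge 2$. The case $p=2$ is the positive half of the square energy conjecture of Elphick, Farber, Goldberg and Wocjan, recently settled by Liu, Tang and Zhang. We prove the conjecture for all real $p\ge2$, and show that the path is the only minimizer when $p>2$. The main step is a sharp strengthening of the case $p=2$: if $\tau$ is the least number of vertices meeting all cycles of $G$, then $\E_2^+(G)\ge n-1+(3-\sqrt5)\tau$. The constant $3-\sqrt5$ is best possible for every $\tau\ge1$.
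\end{abstract}

\noindent
\textbf{Keywords:} Positive $p$-energy, Positive square energy, Feedback vertex set, Coulson integral, Graph eigenvalue.

\noindent
\textbf{MSC:} 05C50, 05C35, 15A42

\section{Introduction}

All graphs are finite and simple. For a graph $G$ of order $n$ and size $m$, we write $A(G)$ for its adjacency matrix and $\lambda_1\ge\cdots\ge\lambda_n$ for the eigenvalues of $A(G)$. The path and the cycle of order $n$ are $P_n$ and $C_n$. The \emph{feedback vertex number} $\tau(G)$ is the least number of vertices whose deletion from $G$ leaves a forest. We put $x_+=\max\{x,0\}$. For $p>0$, the \emph{positive} and \emph{negative $p$-energies} of $G$ are
\[\E_p^+(G)=\sum_{\lambda_j>0}\lambda_j^p,\qquad \E_p^-(G)=\sum_{\lambda_j<0}|\lambda_j|^p,\]
and $s^\pm(G)=\E_2^\pm(G)$ are its \emph{square energies}.

These invariants give strong spectral bounds for the chromatic number \cite{AL,ETZ}. They are hard to bound from below, since $\E_p^+$ does not count walks, and for every $p\ge1$ it can decrease when an edge is added \cite{Afr,TLW}. Elphick, Farber, Goldberg and Wocjan \cite{EFGW} conjectured that $\min\{s^+(G),s^-(G)\}\ge n-1$ for connected $G$. After linear bounds were found in \cite{AKMP1,Zhang}, this was proved by Liu, Tang and Zhang \cite{LTZ} through an inequality for doubly nonnegative matrices. Hu, Liu and Wang \cite{HLW} determined the extremal graphs.

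The square energy conjecture has a positive and a negative extension to all $p\ge 2$. The negative one was settled in \cite{LTZ}. The positive one is due to Tang, Liu and Wang.

\begin{conjecture}[\cite{TLW}]\label{conj:main}
If $G$ is a connected graph of order $n$ and $p\ge2$ is real, then $\E_p^+(G)\ge\E_p^+(P_n)$.
\end{conjecture}

At $p=2$ this is the inequality $s^+(G)\ge n-1$, and as $p\to\infty$ it becomes the classical fact that the path has the least spectral radius. Lower bounds linear in $n$ were given for $p\ge4$ in \cite{AKMP2} and for $p=3$ in \cite{CWZ}. Liu and Tang \cite{LT1,LT2} proved Conjecture \ref{conj:main} for bipartite graphs and line graphs, and for all graphs when $p=4$ or $p$ is an odd integer. To our knowledge, it has remained open for every other $p>2$. We prove it in full, with a stability term.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph of order $n$ and let $p\ge2$ be real. Then
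\[\E_p^+(G)\ge \E_p^+(P_n)+\frac{2^p}{1000}\,\tau(G).\]
If $p>2$, then $\E_p^+(G)=\E_p^+(P_n)$ only for $G\cong P_n$.
\end{theorem}

For $0<p<2$ we have $\E_p^+(G)\ge s^+(G)^{p/2}\ge(n-1)^{p/2}$, with equality for the star. So the minimum of $\E_p^+$ over connected graphs of a given order is now known for every $p>0$.

The hardest range in Theorem \ref{thm:main} is $2<p<3$. There we need to know that $s^+(G)$ exceeds $n-1$ by an amount proportional to the distance of $G$ from a forest. The study of this excess was begun by Akbari, Kumar, Mohar, Pragada and Zhang \cite{AKMPZ}. They conjectured that $s^+(G)\ge n$ for connected graphs with $m\ge n+1$, and proved it for claw-free graphs and graphs of diameter $2$. Akbari, Hu and Liu \cite{AHL1,AHL2} proved it for $2$-connected graphs, and then for graphs of minimum degree at least $2$. Our second result is an optimal bound in terms of $\tau$ that holds for all connected graphs.

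\begin{theorem}\label{thm:square}
Let $G$ be a connected graph of order $n$. Then
\[s^+(G)\ge n-1+(3-\sqrt5)\,\tau(G).\]
For every $k\ge1$, the constant $3-\sqrt5=0.7639\ldots$ is best possible among graphs with $\tau(G)=k$.
\end{theorem}

In particular, $s^+(G)>n$ as soon as $\tau(G)\ge2$. The proof does not use \cite{LTZ}, so it is also a new proof that $s^+(G)\ge n-1$, with equality only for trees.

We start from the Coulson-type integral with which Ning and Zeng \cite{NZ} treated unicyclic graphs. Our new tool is the Detaching lemma of Section \ref{sec:detach}, which makes this integral usable for arbitrary graphs. Theorem \ref{thm:square} is proved in Section \ref{sec:square}. Theorem \ref{thm:main} is proved for $p\le4$ in Section \ref{sec:small} and for $p\ge4$ in Section \ref{sec:large}. In those two sections we follow the plan of Liu and Tang \cite{LT1,LT2}, comparing the energy lost by deleting vertices with the energy gained by joining paths, and we use their theorem for trees as the base case. Some open problems are given in Section \ref{sec:open}.

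\section{Preliminaries}

Apart from standard matrix theory \cite{Bhatia}, we rely on two results from the literature. The first is stated in \cite{LT1} for $\E_p^++\E_p^-$, which equals $2\E_p^+$ for a tree.

\begin{theorem}[\cite{LT1}]\label{thm:tree}
If $T$ is a tree of order $n$ and $p\ge2$, then $\E_p^+(T)\ge\E_p^+(P_n)$. For $p>2$, equality holds only if $T\cong P_n$.
\end{theorem}

The second is the formula for $s^+-s^-$ in \cite{NZ}, combined with $s^++s^-=2m$.

\begin{lemma}[\cite{NZ}]\label{lem:coulson}
For every graph $G$ of size $m$,
\[s^+(G)=m-\frac2\pi\int_0^\infty y\sum_j\arctan\frac{\lambda_j}{y}\,dy.\]
\end{lemma}

The next lemma passes from one exponent to larger ones. For a single deleted vertex, this idea appears in \cite{LT2}.

\begin{lemma}\label{lem:lift}
Let $H$ be obtained from $G$ by deleting $r\ge1$ vertices, and let $\Delta_p=\E_p^+(G)-\E_p^+(H)$. Then $\Delta_p\ge0$, the function $\Delta_p/p$ is log-convex in $p>0$, and $(\Delta_p/r)^{1/p}$ is non-decreasing in $p>0$. The same holds with $\E_p^-$ in place of $\E_p^+$.
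\end{lemma}

\begin{proof}
For $x>0$, let $\xi(x)$ be the number of eigenvalues of $G$ greater than $x$ minus the corresponding number for $H$. By interlacing, $0\le\xi\le r$. We have $\Delta_p=\int_0^\infty px^{p-1}\xi(x)\,dx$, so H\"older's inequality gives the log-convexity. Now let $p'>p$ and $a=(\Delta_p/r)^{1/p}$. For all $x>0$,
\[\big(x^{p'-p}-a^{p'-p}\big)\big(\xi(x)-r\mathbf 1_{[0,a]}(x)\big)\ge0.\]
Multiplying by $x^{p-1}$ and integrating gives $\Delta_{p'}\ge ra^{p'}$. For $\E_p^-$, use $-A(G)$.
\end{proof}

\section{Detaching a vertex from a block}\label{sec:detach}

In this section and the next, $\kappa=3-\sqrt5$. As in the Gluing lemma of \cite{AKMPZ}, we record the effect of one part of a graph on the rest by changing a diagonal entry. Here the entry is a function of the variable $y$ in Lemma \ref{lem:coulson}.

\subsection{The phase of a weighted graph}

Let $H$ be a graph with adjacency matrix $A$, and let $D$ be a diagonal matrix with positive entries $D_v$, $v\in V(H)$. We use the same letter for the restriction of $D$ to a subgraph. Define the \emph{phase}
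\[\Phi(H,D)=\tr\arctan\big(D^{-1/2}AD^{-1/2}\big).\]
Then $-\Phi(H,D)$ is an argument of $\det(D-iA)$. The phase is additive over components, and it is zero if $H$ is bipartite.

Let $v\in V(H)$, let $X$ be a component of $H-v$, and let $\ba$ be the indicator vector of the neighbours of $v$ in $X$. Put
\[\zeta_{v,X}=\ba^T\big(D-iA(X)\big)^{-1}\ba.\]
With $x=(D-iA(X))^{-1}\ba$ we have $\overline{\zeta_{v,X}}=x^*(D-iA(X))x$, so $\re\zeta_{v,X}>0$ unless $\ba=0$. Taking the Schur complement at $v$ gives
\begin{equation}\label{eq:schur}
\Phi(H,D)=\Phi(H-v,D)-\Arg\Big(D_v+\sum_X\zeta_{v,X}\Big),
\end{equation}
where $\Arg$ takes values in $(-\pi/2,\pi/2)$. To see that no multiple of $2\pi$ is missing, replace $A$ by $tA$. Both sides are continuous in $t\in[0,1]$, agree modulo $2\pi$, and vanish at $t=0$.

Let $b(H)$ be the largest number of neighbours that a vertex $v$ has in a single component of $H-v$. Equivalently, $b(H)$ is the largest maximum degree of a block of $H$. This parameter confines the numbers $\zeta_{v,X}$ to a sector, however many blocks meet at a vertex.

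\begin{lemma}\label{lem:sector}
Let $b=b(H)\ge1$ and $y>0$. Suppose that $D_u\ge y$ for all $u$, and put $\omega=b/y$.
\begin{enumerate}[$(i)$]
\item For all $v$ and $X$, we have $|\im\zeta_{v,X}|\le\omega\re\zeta_{v,X}$.
\item If $v$ has exactly $b$ neighbours in $X$, then $h=b/\zeta_{v,X}-y$ satisfies $\im h\le\omega\re h$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $\mathcal S=\{z:|\im z|\le\omega\re z\}$, a convex cone closed under conjugation. We use induction on $|V(X)|$, and we may assume $\ba\ne0$. The edges from $v$ to $X$ lie in one block $B$, and $K=B-v$ is an induced subgraph of $X$ of maximum degree at most $b$. Each component $X'$ of $X-V(K)$ is joined to exactly one vertex $u$ of $B$. This vertex lies in $K$, and $X'$ is a component of $H-u$. Eliminating these components by a Schur complement, we get
\[\zeta_{v,X}=\ba^T\big(\widetilde D-iA(K)\big)^{-1}\ba,\]
where $\widetilde D$ is diagonal and $\widetilde D_u=D_u+\sum_{X'}\zeta_{u,X'}$, the sum being over the components joined to $u$. By induction, $\widetilde D_u-y\in\mathcal S$. For $x=(\widetilde D-iA(K))^{-1}\ba$ we obtain
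\[\overline{\zeta_{v,X}}=\sum_{u\in V(K)}(\widetilde D_u-y)|x_u|^2+\big(y\|x\|^2-ix^*A(K)x\big)\in\mathcal S,\]
because $|x^*A(K)x|\le b\|x\|^2$.

$(ii)$ Keep the same notation, and put
\[Q=\re\widetilde D,\qquad W=Q^{-1/2}\big(A(K)-\im\widetilde D\big)Q^{-1/2},\qquad s=\ba^TQ^{-1}\ba.\]
Since $|\im\widetilde D_u|\le\omega(Q_u-y)$ and $\|A(K)\|\le \omega y$, every eigenvalue of $W$ is at most $\omega$. For the unit vector $e=s^{-1/2}Q^{-1/2}\ba$ we have $\zeta_{v,X}=s\,e^T(I-iW)^{-1}e$. In a real orthonormal basis starting with $e$, write $W=\left(\begin{smallmatrix}w&f^T\\ f&W'\end{smallmatrix}\right)$. Another Schur complement gives
\begin{equation}\label{eq:h}
\frac sb\,h=\frac{s}{\zeta_{v,X}}-\frac{ys}b=\Big(1-\frac{ys}b-iw\Big)+f^T(I-iW')^{-1}f.
\end{equation}
It suffices to show that both terms on the right satisfy $\im z\le\omega\re z$. The second does, being a nonnegative combination of numbers $(1+i\mu)/(1+\mu^2)$ with $\mu\le\omega$. For the first, we use that $A(K)$ has nonnegative entries. Summing over the $b$ neighbours $u$ of $v$ in $K$,
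\[-sw\le\sum_u\frac{\im\widetilde D_u}{Q_u^2}\le\omega\Big(s-y\sum_u\frac1{Q_u^2}\Big)\le\omega\Big(s-\frac{ys^2}b\Big),\]
where the last step is the Cauchy--Schwarz inequality. Thus $-w\le\omega(1-ys/b)$, as required.
\end{proof}

\subsection{The Detaching lemma}

An \emph{admissible weighting} of $H$ is a family of \emph{real} diagonal matrices $D(y)$, $y>0$, in which each diagonal entry has the form
\begin{equation}\label{eq:admissible}
D_u(y)=y+\sum_k\frac{s_k}{y-ix_k}.
\end{equation}
The sum is finite, and the constants $s_k\ge0$ and $x_k\in\mathbb R$ may depend on $u$. Note that $D_u(y)\ge y$. Define the \emph{loss}
\[L(H,D)=\frac2\pi\int_0^\infty y\,\Phi(H,D(y))\,dy.\]
The matrix $D^{-1/2}AD^{-1/2}$ has trace zero and norm $O(1/y)$. So $\Phi$ is bounded and is $O(y^{-3})$ at infinity, and the integral converges absolutely. Lemma \ref{lem:coulson} says that
\begin{equation}\label{eq:loss}
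s^+(G)=m-L(G,yI).
\end{equation}

\begin{lemma}[Detaching lemma]\label{lem:detach}
Let $D$ be an admissible weighting of a graph $H$ with $b=b(H)\ge3$. Let $v$ be a vertex with $b$ neighbours in a component $X$ of $H-v$, and let $H'$ be obtained from $H$ by deleting the $b$ edges from $v$ to $X$. Then $H'$ has an admissible weighting $D'$ with
\[L(H,D)\le L(H',D')+b-1-\kappa.\]
\end{lemma}

\begin{proof}
Write $\zeta_{v,X}=R-iJ$, where $R$ and $J$ are real functions of $y$. Enlarge $A(X)$ to a real symmetric matrix $\widehat A$ as follows. For each $u\in V(X)$ and each term in \eqref{eq:admissible}, add an index with diagonal entry $x_k$, joined only to $u$, with weight $\sqrt{s_k}$. Then $D(y)-iA(X)$ is a Schur complement of $yI-i\widehat A$. The spectral decomposition of $\widehat A$ therefore gives
\begin{equation}\label{eq:zeta}
\zeta_{v,X}=\sum_k\frac{\rho_k}{y-i\theta_k},\qquad \rho_k\ge0,\quad \theta_k\in\mathbb R,\quad\sum_k\rho_k=b,
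\end{equation}
with $\rho_k$ and $\theta_k$ independent of $y$. Let $D'$ be obtained from $D$ by adding $R$ to the entry at $v$. It is admissible, since $R=\frac12\sum_k\rho_k\big((y-i\theta_k)^{-1}+(y+i\theta_k)^{-1}\big)$.

Put $z=D_v+R+\sum_{X'\ne X}\zeta_{v,X'}$, so that $\re z\ge y+R$. We apply \eqref{eq:schur} to $H$ and $H'$, and use $\arctan a-\arctan(a-\delta)\le2\arctan(\delta_+/2)$. This gives
\[y\big(\Phi(H,D)-\Phi(H',D')\big)=y\big(\Arg z-\Arg(z-iJ)\big)\le\Psi(y),\]
where
\[\Psi(y)=2y\arctan\frac{J_+}{2(y+R)}.\]
It remains to prove that $\Lambda=\frac2\pi\int_0^\infty\Psi(y)\,dy$ is at most $b-1-\kappa$. Note that $1+\kappa<1.77$.

We first bound $\Psi$ pointwise. Write $\zeta_{v,X}=b/(y+h)$ and suppose $J>0$. Then $t=\im h/b$ is positive, and $\re h\ge ty$ by Lemma \ref{lem:sector}$(ii)$. Hence
\[\Psi(y)\le\frac{yJ}{y+R}=\frac{yb^2t}{y|y+h|^2+b(y+\re h)}\le\frac{b^2}{y^2(t^{-1}+2+t)+b^2t+bt^{-1}+b}.\]
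Applying the AM--GM inequality to the denominator in two ways, we obtain
\begin{equation}\label{eq:psi}
\Psi(y)\le\frac{b^2}{4y^2+2b^{3/2}+b},\qquad
\Psi(y)\le\frac{b^2}{2y^2+2y\sqrt{y^2+b^2}}=\frac{\sqrt{y^2+b^2}-y}{2y}.
\end{equation}
Both bounds are trivial when $J\le0$.

\textbf{Case 1:} $3\le b\le36$. ~ The first bound in \eqref{eq:psi} gives $\Lambda\le b\,r(b)$, where $r(b)=(8b^{-1/2}+4b^{-1})^{-1/2}$ is increasing in $b$. As $r(3)<0.41$, we have $b-\Lambda>1.77$ for $b=3$. As $r(5)<1/2$, $r(16)=2/3$ and $r(36)<5/6$, we have $b-\Lambda\ge2$ for $4\le b\le36$.

\textbf{Case 2:} $b\ge37$. ~ Let
\[N(y)=\sum_{\theta_k<0}\frac{\rho_k|\theta_k|}{y^2+\theta_k^2}.\]
This function is non-increasing, and \eqref{eq:zeta} gives $J_+\le N$ and $\frac2\pi\int_0^\infty N(y)\,dy\le b$. Also, $\Psi(y)\le\min\{N(y),\pi y\}$.

If $N(4/3)\ge4\pi/3$, then $N(y)-\Psi(y)\ge\pi(4/3-y)$ for $0<y<4/3$. Thus $b-\Lambda\ge16/9>1.77$.

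Otherwise, $\Psi(y)\le4\pi/3$ for all $y$. Use this for $y\le19b/180$, and use the second bound in \eqref{eq:psi} for larger $y$. Since
\[\int_a^\infty\frac{\sqrt{x^2+1}-x}{x}\,dx=\log\frac{1+\sqrt{a^2+1}}a-\sqrt{a^2+1}+a\]
and $19^2+180^2=181^2$, we get
\[\Lambda\le\Big(\frac83\cdot\frac{19}{180}+\frac{\log19-0.9}{\pi}\Big)b<0.94\,b<b-2.\qedhere\]
\end{proof}

\section{Square energy and feedback vertex sets}\label{sec:square}

The Detaching lemma applies until every block with an edge is $K_2$ or a cycle. For such graphs we compare the phase with that of the pentagon.

\begin{lemma}\label{lem:cactus}
Let $H$ be a graph with $b(H)\le2$ and exactly $\nu$ cycles. Then $L(H,D)\le(1-\kappa)\nu$ for every admissible weighting $D$.
\end{lemma}

\begin{proof}
Since $s^+(C_5)=7-\sqrt5$, equation \eqref{eq:loss} gives $L(C_5,yI)=1-\kappa$. So it suffices to fix $y>0$ and prove that
\begin{equation}\label{eq:cactus}
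\Phi(H,D)\le\nu\,\Phi(C_5,yI)
\end{equation}
for every real diagonal matrix $D$ with entries at least $y$.

First let $H=C_\ell$ with $\ell$ odd; here the computation follows \cite{NZ}. We have $\det(D-iA)=M+2(-i)^\ell$, where $M$ is the sum, over all matchings of $C_\ell$, of the product of $D_u$ over the unmatched vertices $u$. Since $H-v$ is bipartite, \eqref{eq:schur} gives $|\Phi(H,D)|<\pi/2$. Therefore $\Phi(H,D)$ is negative if $\ell\equiv3\pmod4$, and equals $\arctan(2/M)$ if $\ell\equiv1\pmod4$. The number $M$ is smallest for $D=yI$. It is then the $\ell$-th Lucas polynomial in $y$, which equals $2\sinh(\ell t)$ for $y=2\sinh t$ and increases with $\ell$. This proves \eqref{eq:cactus} for odd cycles, and shows that $\Phi(C_5,yI)>0$. In particular, \eqref{eq:cactus} holds for bipartite graphs.

Now use induction on the order. We may assume that $H$ is connected and has a cut-vertex $v$. Write $H=H_1\cup H_2$, where $H_1$ and $H_2$ are smaller graphs sharing only $v$. Let $R_j-iJ_j$ be the sum of $\zeta_{v,X}$ over the components $X$ of $H_j-v$, and put $\sigma=D_v+R_1+R_2$. By \eqref{eq:schur} and the subadditivity of $\arctan$ on $[0,\infty)$,
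\[\Phi(H,D)=\Phi(H-v,D)+\arctan\frac{J_1+J_2}\sigma\le\sum_{j=1}^2\Big(\Phi(H_j-v,D)+\arctan\frac{(J_j)_+}\sigma\Big).\]
If $J_j\le0$, the $j$-th summand is $\Phi(H_j-v,D)$. If $J_j>0$, then by \eqref{eq:schur} it is the phase of $H_j$ with $D_v$ increased by $R_{3-j}$. In both cases the induction hypothesis bounds it by $\Phi(C_5,yI)$ times the number of cycles of $H_j$.
\end{proof}

\begin{proposition}\label{prop:loss}
Let $H$ be a graph with $n$ vertices, $m$ edges and $c$ components. For every admissible weighting $D$,
\[L(H,D)\le m-n+c-\kappa\,\tau(H).\]
\end{proposition}

\begin{proof}
We use induction on $m$. If $b(H)\le2$, then $H$ has exactly $\nu=m-n+c$ cycles and $\tau(H)\le\nu$, so Lemma \ref{lem:cactus} applies. Otherwise, let $b$, $v$, $H'$ and $D'$ be as in Lemma \ref{lem:detach}. The graph $H'$ has $m-b$ edges and $c+1$ components. Also $\tau(H')\ge\tau(H)-1$, because all deleted edges meet $v$. Thus
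\[L(H,D)\le(m-b)-n+(c+1)-\kappa(\tau(H)-1)+(b-1-\kappa)=m-n+c-\kappa\,\tau(H).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
The inequality follows from \eqref{eq:loss} and Proposition \ref{prop:loss}.

For sharpness, fix $k\ge1$. Let $G_r$ consist of a star with $r$ leaves and $k$ disjoint copies of $C_5$, with the centre of the star joined to one vertex of each copy. Then $\tau(G_r)=k$ and $m=n-1+k$. By \eqref{eq:schur},
\[\Phi(G_r,yI)=k\,\Phi(C_5,yI)-\Arg(y+r/y+k\zeta),\]
where $\zeta$ is a diagonal entry of $(yI-iA(C_5))^{-1}$. We have $y\,|\Arg(y+r/y+k\zeta)|\le k|\im\zeta|\,y^2/(y^2+r)$, and $|\im\zeta|$ is integrable on $(0,\infty)$. By dominated convergence, $L(G_r,yI)\to k(1-\kappa)$ as $r\to\infty$. Hence $s^+(G_r)-(n-1)\to\kappa k$.
\end{proof}

\section{Positive $p$-energy for $2\le p\le4$}\label{sec:small}

From now on we write $E_n=\E_p^+(P_n)$.

\subsection{Joining paths}

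Let $\varphi=(1+\sqrt5)/2$, and put
\[\alpha_p=E_3-E_2=2^{p/2}-1,\qquad \beta_p=E_4-2E_2=\varphi^p+\varphi^{-p}-2.\]

\begin{lemma}\label{lem:join_small}
Let $2\le p\le4$, and let $n=r+n_1+\cdots+n_c$, where $r$, $c$ and all $n_j$ are positive integers. Then
\[E_n\le E_{n_1}+\cdots+E_{n_c}+r\alpha_p+(c-1)\beta_p.\]
\end{lemma}

\begin{proof}
By continuity we may assume that $q=p/2$ lies in $(1,2)$. As in \cite{LT1}, we use the identity
\[t^q=c_q\int_0^\infty\big(st-\log(1+st)\big)s^{-q-1}\,ds\qquad(t\ge0),\]
where $c_q>0$ depends only on $q$. Let $f_a(s)=\prod(1+s\lambda^2)$, the product being over the positive eigenvalues of $P_a$. This is the matching generating polynomial of $P_a$, so $f_0=f_1=1$ and $f_{a+a'}=f_af_{a'}+sf_{a-1}f_{a'-1}$ for $a,a'\ge1$. Setting $g_a=f_{a-1}/f_a$, we get
\[E_{a+a'}-E_a-E_{a'}=c_q\int_0^\infty\big(s-\log(1+sg_ag_{a'})\big)s^{-q-1}\,ds.\]
Since $g_1=1$ and $g_{a+1}=1/(1+sg_a)$, we have $g_2\le g_a\le1$ for all $a$. So the integral does not decrease when $a$ or $a'$ is replaced by $2$. Hence $E_{a+1}-E_a\le\alpha_p$ and $E_{a+a'}-E_a-E_{a'}\le\beta_p$. Apply the first inequality $r$ times and the second $c-1$ times.
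\end{proof}

\begin{lemma}\label{lem:numbers}
Let $x\ge0$.
\begin{enumerate}[$(i)$]
\item If $2\le p\le3$, then $(7/4+x)^{p/2}\ge\alpha_p+\beta_px+2^p/1000$.
\item If $3\le p\le4$, then $(2+x)^{p/2}\ge\alpha_p+\beta_px+2^p/1000$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $p=2$ is clear, so let $q=p/2=1+\epsilon$ with $\epsilon>0$. For $B>0$, minimizing over $t\ge0$ gives
\begin{equation}\label{eq:young}
t^q-Bt\ge-\epsilon(B/q)^{q/\epsilon}.
\end{equation}
Both $\alpha_p$ and $\beta_p$ are convex in $p$, with $\alpha_2=\beta_2=1$, $\alpha_3<11/6$, $\beta_3<5/2$, $\alpha_4=3$ and $\beta_4=5$.

$(i)$ By convexity, $\alpha_p\le1+5\epsilon/3$ and $\beta_p\le1+3\epsilon$. Taking $B=1+3\epsilon$ in \eqref{eq:young}, we get
\[(7/4+x)^q-\alpha_p-\beta_px\ge\frac34-\epsilon\Big((1+z)^{2/z}-\frac{43}{12}\Big),\qquad z=\frac{2\epsilon}{1+\epsilon}.\]
The quantity $(1+z)^{2/z}$ decreases as $\epsilon$ increases. For $\epsilon$ in $(0,\frac16]$, $[\frac16,\frac13]$ and $[\frac13,\frac12]$, it is at most $e^2$, $(9/7)^7<5.808$ and $(3/2)^4$, respectively. The right side is then at least $0.11$, $0.0084$ and $0.01$, respectively, while $2^p/1000\le0.008$.

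$(ii)$ By convexity, $\alpha_p\le11\epsilon/3$ and $\beta_p\le5\epsilon$. Take $B=5\epsilon$ and put $u=q/\epsilon\in[2,3]$. Since $(5/u)^u$ is decreasing on $[2,3]$,
\[(2+x)^q-\alpha_p-\beta_px\ge\epsilon\Big(10-\frac{11}3-\frac{25}4\Big)\ge\frac1{24}>\frac{2^p}{1000}.\qedhere\]
\end{proof}

\subsection{The range $2\le p\le3$}

Here we delete a whole feedback vertex set at once.

\begin{proposition}\label{prop:23}
The inequality in Theorem \ref{thm:main} holds for $2\le p\le3$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:tree}, we may assume $\tau=\tau(G)\ge1$. Let $F$ be a forest obtained by deleting $\tau$ vertices from $G$. Let $n_1,\ldots,n_c$ be the orders of its components, and put $x=(c-1)/\tau\ge0$. Since $s^+(F)=n-\tau-c$, Theorem \ref{thm:square} gives
\[s^+(G)-s^+(F)\ge(4-\sqrt5)\tau+c-1\ge\tau\,(7/4+x).\]
By Lemmas \ref{lem:lift} and \ref{lem:numbers}$(i)$,
\[\E_p^+(G)-\E_p^+(F)\ge\tau\,(7/4+x)^{p/2}\ge\tau\alpha_p+(c-1)\beta_p+\frac{2^p\tau}{1000}.\]
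Finally, $\E_p^+(F)\ge\sum_jE_{n_j}\ge E_n-\tau\alpha_p-(c-1)\beta_p$ by Theorem \ref{thm:tree} and Lemma \ref{lem:join_small}.
\end{proof}

\subsection{The range $3\le p\le4$}

For $p\ge3$ we delete one vertex at a time. Write $\Delta_p^\pm(v)=\E_p^\pm(G)-\E_p^\pm(G-v)$. Liu and Tang \cite{LT2} showed that $\Delta_p^+(v)\ge\deg(v)^{p/2}$ for $p\ge3$. That bound suffices here, but Section \ref{sec:large} needs the following improvement. Call $v$ a \emph{peak} if it lies on a cycle none of whose vertices has larger degree in $G$ than $v$.

\begin{lemma}\label{lem:peak}
Let $v$ be a peak of degree $d$, and let $t_d=\frac12\big((d-1)^{3/2}+(d+1)^{3/2}\big)$. Then $\Delta_p^+(v)\ge t_d^{p/3}\ge d^{p/2}$ for all $p\ge3$.
\end{lemma}

\begin{proof}
By convexity $t_d\ge d^{3/2}$, and by Lemma \ref{lem:lift} it suffices to treat $p=3$. The difference $\Delta_3^+(v)-\Delta_3^-(v)$ counts closed walks of length $3$ through $v$, so it is nonnegative. Let $A=A(G-v)$ and let $\ba$ be the indicator vector of the neighbours of $v$. The diagonal blocks of $A(G)^2$ are $d$ and $A^2+\ba\ba^T$. The pinching inequality for the convex function $x^{3/2}$ gives
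\[2\Delta_3^+(v)\ge\tr|A(G)|^3-\tr|A|^3\ge d^{3/2}+\Gamma(A^2),\]
where, for a positive semidefinite matrix $Y$,
\[\Gamma(Y)=\tr(Y+\ba\ba^T)^{3/2}-\tr Y^{3/2}=\frac32\int_0^1\ba^T(Y+t\ba\ba^T)^{1/2}\ba\,dt.\]
Since the square root is operator monotone, $\Gamma$ is monotone in the positive semidefinite order.

Let $v,u,w$ be consecutive vertices on a cycle showing that $v$ is a peak, and let $\mathbf z$ be the column of $A$ indexed by $w$. Then $A^2-\mathbf z\mathbf z^T$ is positive semidefinite, so
\[\Gamma(A^2)\ge\Gamma(\mathbf z\mathbf z^T)=\tr M^{3/2}-(M_{22})^{3/2},\]
where $M$ is the Gram matrix of $\ba$ and $\mathbf z$. Here $M_{11}=d$, $M_{12}\ge1$ and $M_{22}\le d$. The right side is non-decreasing in $M_{12}\ge0$, since increasing $M_{12}$ spreads the eigenvalues and preserves the trace. It is non-increasing in $M_{22}$, since its derivative is $\frac32\big((M^{1/2})_{22}-(M_{22})^{1/2}\big)\le0$. Lowering $M_{12}$ to $1$ and then raising $M_{22}$ to $d$, we find $\Gamma(A^2)\ge2t_d-d^{3/2}$.
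\end{proof}

\begin{proposition}\label{prop:34}
The inequality in Theorem \ref{thm:main} holds for $3\le p\le4$.
\end{proposition}

\begin{proof}
We use induction on $n$. By Theorem \ref{thm:tree}, we may assume that $G$ has a cycle, and hence a peak $v$, say of degree $d$. Let $G_1,\ldots,G_c$ be the components of $G-v$, of orders $n_1,\ldots,n_c$. Then $d\ge c+1$ and $\tau(G)\le1+\sum_j\tau(G_j)$. By the induction hypothesis, it suffices to show that
\begin{equation}\label{eq:step}
\Delta_p^+(v)\ge E_n-\sum_{j=1}^cE_{n_j}+\frac{2^p}{1000}.
\end{equation}
Lemmas \ref{lem:peak} and \ref{lem:numbers}$(ii)$ give $\Delta_p^+(v)\ge(c+1)^{p/2}\ge\alpha_p+(c-1)\beta_p+2^p/1000$. Now \eqref{eq:step} follows from Lemma \ref{lem:join_small}.
\end{proof}

\section{Positive $p$-energy for $p\ge4$}\label{sec:large}

We again prove \eqref{eq:step}, this time by comparing both sides with $2^p$.

\begin{lemma}\label{lem:join_large}
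Let $p\ge4$ and $a,a'\ge1$. Then
\[E_{a+1}-E_a\le0.192\cdot2^p\qquad\text{and}\qquad E_{a+a'+1}-E_a-E_{a'}\le0.511\cdot2^p.\]
\end{lemma}

\begin{proof}
Each left side is $\Delta_p^+(v)$ for a vertex $v$ of a path. For $p=2j$ with $j\ge2$, this is half the number of closed walks of length $2j$ that visit $v$. Embed the path in $\mathbb Z$ with $v=0$. If $v$ is an endpoint, such a walk is determined by its sequence of steps, so there are at most $\binom{2j}j\le\frac38\,4^j$ of them (see also \cite{LT1}). For any $v$, the reflection principle shows that at most $\binom{2j}{j+k}$ of them start at $k$, so there are at most $4^j$ in all. This gives the bounds $\frac3{16}2^p$ and $\frac122^p$ for even $p\ge4$.

Let $p=2(j+\theta)$ with $j\ge2$ and $0\le\theta\le1$. Since $\Delta_p^+(v)/p$ is log-convex by Lemma \ref{lem:lift}, the same bounds hold after multiplication by
\[\frac{1+\theta/j}{(1+1/j)^\theta}\le\frac{1+\theta/2}{(3/2)^\theta}\le\frac9{8e\log(3/2)}<1.021.\qedhere\]
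\end{proof}

\begin{lemma}\label{lem:peak_large}
Let $p\ge4$ and let $v$ be a peak of degree $d$. Then $\Delta_p^+(v)\ge0.2\cdot2^p$ if $d=2$, and $\Delta_p^+(v)\ge0.515(d-2)\,2^p$ if $d\ge3$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:peak}, $2^{-p}\Delta_p^+(v)\ge(t_d/8)^{p/3}$.

\textbf{Case 1:} $d\ge4$. ~ Here $t_d>8$, so $2^{-p}\Delta_p^+(v)\ge(t_d/8)^{4/3}$. For $d=4$ this exceeds $1.031$. For $d\ge5$ it is at least $d^2/16>0.515(d-2)$.

\textbf{Case 2:} $d\le3$ and $p\le5$. ~ Here $t_d<8$, so $2^{-p}\Delta_p^+(v)\ge(t_d/8)^{5/3}$. This exceeds $0.205$ for $d=2$ and $0.521$ for $d=3$.

\textbf{Case 3:} $d\le3$ and $p\ge5$. ~ Choose an integer $j\ge2$ with $2j+1\le p\le4j$. Let $w_k$ be the number of closed walks of length $k$ in $G$ that visit $v$, so that $w_k=\Delta_k^+(v)+(-1)^k\Delta_k^-(v)$. We claim that $w_{2j}\ge\frac d2\,4^j$.

Let $Z$ be a cycle through $v$, of length $\ell$. The cycle $C_{2\ell}$ is a double cover of $C_\ell$, and its spectrum consists of $\pm2$ and two copies of the spectrum of $P_{\ell-1}$. Hence
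\[\tr A(C_\ell)^{2j}\ge\tfrac12\tr A(C_{2\ell})^{2j}=4^j+\tr A(P_{\ell-1})^{2j}.\]
So at least $4^j$ of the walks counted by $w_{2j}$ use only edges of $Z$. If $d=3$, let $vx$ be the edge at $v$ that is not in $Z$. Take a closed walk of length $2j-2$ in $Z$ starting at $v$, append the steps $v\to x\to v$, and choose one of the $2j$ cyclic shifts. This produces at least $2j\binom{2j-2}{j-1}\ge\frac12\,4^j$ further distinct walks, and the claim follows.

Put $\gamma=(2j+1)/(2j)$. By $w_{2j+1}\ge0$, Lemma \ref{lem:lift} and convexity,
\[\Delta_{2j+1}^+(v)\ge\frac{\Delta_{2j+1}^+(v)+\Delta_{2j+1}^-(v)}2\ge\frac{\Delta_{2j}^+(v)^\gamma+\Delta_{2j}^-(v)^\gamma}2\ge\Big(\frac{w_{2j}}2\Big)^\gamma.\]
Using Lemma \ref{lem:lift} once more, $\Delta_p^+(v)\ge(w_{2j}/2)^{p/(2j)}\ge(d/4)^{p/(2j)}2^p\ge(d/4)^22^p$. The coefficient is $1/4$ for $d=2$ and $9/16$ for $d=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
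Propositions \ref{prop:23} and \ref{prop:34} give the inequality for $p\le4$. For $p\ge4$ we use the induction and the notation of Proposition \ref{prop:34}, so only \eqref{eq:step} has to be checked.

If $c=1$, then Lemmas \ref{lem:join_large} and \ref{lem:peak_large} give $E_n-E_{n-1}\le0.192\cdot2^p$ and $\Delta_p^+(v)\ge0.2\cdot2^p$. If $c\ge2$, then $n\le n_1+\cdots+n_c+c-1$. As $E_n$ is non-decreasing in $n$, applying Lemma \ref{lem:join_large} $c-1$ times gives
\[E_n-\sum_{j=1}^cE_{n_j}\le0.511(c-1)\,2^p.\]
On the other hand, $d\ge c+1\ge3$, so $\Delta_p^+(v)\ge0.515(c-1)\,2^p$ by Lemma \ref{lem:peak_large}. In both cases \eqref{eq:step} holds.

Finally, suppose $p>2$ and $\E_p^+(G)=\E_p^+(P_n)$. Then $\tau(G)=0$, so $G$ is a tree, and $G\cong P_n$ by Theorem \ref{thm:tree}.
\end{proof}

\section{Open problems}\label{sec:open}

For $p>2$, the function $x_+^p$ is a positive multiple of $\int_0^\infty(x-t)_+^2\,t^{p-3}\,dt$. A positive answer to the following question would therefore give one explanation of Conjecture \ref{conj:main} for all exponents.

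\begin{problem}
Is $\sum_j(\lambda_j(G)-t)_+^2\ge\sum_j(\lambda_j(P_n)-t)_+^2$ for every connected graph $G$ of order $n$ and every $t\ge0$?
\end{problem}

Interlacing gives $\E_p^+(C_n)-\E_p^+(P_n)\le2^p$, so the coefficient of $\tau(G)$ in Theorem \ref{thm:main} is optimal up to an absolute factor. Theorem \ref{thm:square} gives its exact value at $p=2$.

\begin{problem}
For $p>2$, find the largest $c_p$ such that $\E_p^+(G)\ge\E_p^+(P_n)+c_p\tau(G)$ for all $n$ and all connected graphs $G$ of order $n$.
\end{problem}

Complete graphs have $s^-=n-1$, so Theorem \ref{thm:square} has no direct analogue for $s^-$.

\begin{problem}
Is there an absolute constant $c>0$ such that $s^-(G)\ge n-1+c\,\tau(G)$ for every connected triangle-free graph $G$ of order $n$?
\end{problem}

\end{document}
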